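\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\hP}{\widehat{\Phi}}
\allowdisplaybreaks

\begin{document}

\title[The error term in the $1$-level density]{The error term in the $1$-level density of the hyperelliptic ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the error term in the $1$-level density of zeros of quadratic Dirichlet $L$-functions over $\mathbb{F}_q[x]$, averaged over the hyperelliptic ensemble $\HH_{2g+1}$. For Fourier support in $(-1,1)$, Bui and Florea found lower order terms which the Ratios Conjecture does not predict, with an error $O(q^{-3g/2})$. We reduce the error to $O(q^{-8g/5})$ for every odd $q$, and to $O(q^{-5g/3+\varepsilon g})$ for $q\geq q_0(\varepsilon)$. We show that the exponent $5/3$ cannot be improved for any $q$. We obtain corresponding upper and lower bounds for smaller supports. We also show that, for every odd $q$, the square-root error term in the Ratios Conjecture cannot be improved once the support extends beyond $[-1,1]$.
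\end{abstract}

\maketitle

\section{Introduction}

In this paper, we ask how accurately the $1$-level density of quadratic Dirichlet $L$-functions over function fields is described by its known lower order terms. For test functions of restricted support, we improve the error term over every finite field of odd order. We also prove a lower bound for the error, whose exponent matches our upper bound up to a quantity tending to $0$ as $q\to\infty$.

The conjectures of Katz and Sarnak \cite{KS} give the main term of the $1$-level density in a family of $L$-functions. For quadratic characters of conductor about $X$, \"Ozl\"uk and Snyder \cite{OS} obtained this term under GRH for Fourier support in $(-2,2)$. The Ratios Conjecture \cite{CFZ}, \cite{CS} refines the prediction to one with error $O(X^{-\frac12+\varepsilon})$, and Miller \cite{Mil} confirmed the refinement for small support. In the family of all Dirichlet characters, Fiorilli and Miller \cite{FM} found a term which the Ratios Conjecture misses. It shows that the square-root error is best possible in that family for support beyond $1$, and they asked about other families.

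Over $\mathbb{F}_q[x]$, with $q$ odd, the natural family is indexed by the set $\HH_{2g+1}$ of monic, square-free polynomials of degree $2g+1$, and $X=q^{2g+1}$. Rudnick \cite{Rud} computed its $1$-level density for support in $(-2,2)$. Bui and Florea \cite{BF} then discovered a sequence of secondary terms, of sizes $X^{-\frac23}/g$, $X^{-\frac45}/g$, $X^{-\frac67}/g$ and so on. How many of them exceed the error term depends on the support. For support in $(-1,1)$ their error is $O(X^{-\frac34})$, which leaves only the first. They also note that the question of Fiorilli and Miller remains open for this family.

Later work has concentrated on enlarging the support. Wang \cite{Wang}, and Lal\'in, Lee, Oliver and Pozdnyakov \cite{LLOP}, allow any bounded support when $q$ is large enough. They use the homological results of \cite{BDPW} and \cite{MPPRW}. Their error terms are larger than $X^{-\frac12}$, and to our knowledge the estimate of \cite{BF} for support below $1$ has not been improved.

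For support in $(-1,1)$ we replace $X^{-\frac34}$ by $X^{-\frac45}$ for all odd $q$, and by $X^{-\frac56+\varepsilon}$ for large fixed $q$. We prove that $\frac56$ is the limit.

The proof expresses the error through the zeros of quadratic $L$-functions of smaller conductor. This step combines a periodicity in the genus with the functional equation. Both appear in \cite{Rud} and \cite{BF}, and related exact formulas and recursions are due to Brock and Granville \cite{BG} and Bergstr\"om \cite{Ber}. To reach $\frac56$ we must then save $q^{l/6}$ in certain sums over $\HH_l$. The stable range of \cite{MPPRW} saves about $q^{l/68}$. We use instead the Hodge-theoretic argument of Nori \cite{Nori}, which here saves about $q^{l/4}$.

The results are stated in Section \ref{results}, and Section \ref{prelim} contains background and two lemmas. The sums over $\HH_l$ are estimated in Section \ref{high}. We prove the upper bounds in Section \ref{density}, the lower bounds in Section \ref{lower}, and a corollary on the secondary terms in Section \ref{corproof}.

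\section{Statement of results}\label{results}

Throughout, $q$ is an odd prime power, $g\geq1$, and
\[
X=q^{2g+1},\qquad \kappa=1-\frac1q .
\]
We write $\HH_l$ for the set of monic, square-free polynomials of degree $l$ in $\mathbb{F}_q[x]$, so that $|\HH_l|=\kappa q^l$ for $l\geq2$. The set of monic irreducible polynomials of degree $n$ is $\mathcal{P}_n$, and $\pi_q(n)=|\mathcal{P}_n|$. Angle brackets denote the mean over $D\in\HH_{2g+1}$.

We use the normalization of \cite{BF}. Let $\phi(\theta)=\sum_{|n|\leq N}\widehat{\phi}(n)e(n\theta)$ be real and even, where $e(\theta)=e^{2\pi i\theta}$. Put $\Phi(2g\theta)=\phi(\theta)$ and $\hP(\frac{n}{2g})=2g\,\widehat{\phi}(n)$, which is zero for $|n|>N$. With the angles $\theta_{j,D}$ of the zeros defined in Section \ref{prelim}, let
\[
\Sigma_1(\Phi,g,D)=\sum_{j=1}^{2g}\Phi(2g\theta_{j,D}).
\]
For even $n\geq2$ set
\[
c_n=q^{-\frac n2}\sum_{\nu\mid\frac n2}\frac{\nu\,\pi_q(\nu)}{q^\nu+1},
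\]
and note that $0<c_n\leq nq^{-n/2}$. Define
\[
M(\Phi,g)=\hP(0)-\frac1g\sum_{n\geq1}\hP\Big(\frac ng\Big)(1-c_{2n})
\]
and, for $k\geq0$,
\[
M_k(\Phi,g)=-\frac{\mathbf{1}_{(2k+1)\mid g}}{g(q-1)}\hP\Big(\frac1{2k+1}\Big)q^{-\frac{4kg}{2k+1}}
+\frac1g\sum_{\frac{g+1}{2k+1}\leq n\leq\frac{g}{2k}}\hP\Big(\frac ng\Big)q^{-4kn},
\]
with no upper limit on $n$ when $k=0$.

The Ratios Conjecture predicts $M+M_0$ for the $1$-level density; see the appendix of \cite{BF}. The $M_k$ with $k\geq1$ are the secondary terms of Bui and Florea. (We have included the endpoint $n=g/2k$, which adds $O(q^{-2g}/g)$.) For $K\geq0$ we consider the error
\[
E_K(\Phi,g)=\big\langle\Sigma_1(\Phi,g,D)\big\rangle-M(\Phi,g)-\sum_{k=K}^{2K}M_k(\Phi,g).
\]

\begin{theorem}\label{upper}
Let $K\geq1$ and $\frac{2g}{2K+1}\leq N\leq\frac{2g-1}{2K-1}$, and suppose that $|\hP|\leq1$. Then, for every odd $q$,
\begin{equation}\label{up1}
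E_K(\Phi,g)\ll\frac{1}{KX}\min\Big\{q^{\frac N2},X^{\frac1{4K+1}}\Big\}
\end{equation}
and
\begin{equation}\label{up2}
E_K(\Phi,g)\ll\frac{g}{K^2}\,X^{-1+\frac1{4K+2}}\exp\Big(\frac{12g}{K^2q^{1/12}}\Big).
\end{equation}
The implied constants are absolute. In particular, for $\varepsilon>0$ and $q\geq q_0(\varepsilon)$ we have $E_K(\Phi,g)\ll_\varepsilon X^{-1+\frac1{4K+2}+\varepsilon}$.
\end{theorem}

\begin{remark}
For fixed $q$ and $K$, Theorem 2.1 of \cite{BF} gives
\[
E_K\ll X^{-1}\min\{q^{N/2},X^{1/(4K)}\}
\]
in the same range. Thus $4K$ is replaced by $4K+1$ for all $q$, and essentially by $4K+2$ for large $q$. For example, when $g\leq N<2g$ the error $O(q^{-\frac{3g}{2}})$ becomes
\[
O\Big(\min\Big\{q^{-\frac{8g}{5}},\ g\,q^{-\frac{5g}{3}}e^{12gq^{-1/12}}\Big\}\Big).
\]
\end{remark}

Our second theorem shows that the exponent $-1+\frac1{4K+2}$ cannot be lowered. Let $\mathcal{D}_\sigma$ be the Fr\'echet space of real, even, smooth functions supported in $[-\sigma,\sigma]$. A function $\hP\in\mathcal{D}_\sigma$ determines, for each $g$, a trigonometric polynomial $\phi$ of degree at most $2\sigma g$.

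\begin{theorem}\label{omega}
Fix any odd $q$, an integer $K\geq0$ and $\sigma>\frac1{2K+1}$. If $K\geq1$, suppose also that $\sigma<\frac1{2K-1}$.
\begin{enumerate}
\item Let $\varepsilon>0$. For infinitely many $g$ there is a $\phi$ with $N\leq2\sigma g$ and $|\hP|\leq1$ such that
\[
E_K(\Phi,g)\gg_{q,K,\varepsilon}\frac1g\,X^{-1+\frac1{4K+2}}(\log g)^{\frac1{4K+2}-\varepsilon}.
\]
\item For every $\hP\in\mathcal{D}_\sigma$ outside a meagre set,
\[
\limsup_{g\to\infty}\frac{\log|E_K(\Phi,g)|}{\log X}\geq-1+\frac1{4K+2}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The case $K=0$ says that the error $O(X^{-\frac12+\varepsilon})$ in the Ratios Conjecture prediction cannot be improved for any $\sigma>1$. This answers the question of Fiorilli and Miller for the hyperelliptic ensemble.

The factor involving $\log g$ in (1) is unbounded. Hence the lower bound survives the subtraction of any further main terms of size $O(X^{-1+\frac1{4K+2}}/g)$.
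\end{remark}

Fix $q$ and $k\geq1$. If $\hP$ is a fixed continuous function with $\hP(\frac1{2k+1})\neq0$, then summing a geometric series gives $|M_k|\asymp X^{-1+\frac1{2k+1}}/g$ for large $g$. So \eqref{up1} just fails to separate the last term $M_{2K}$ from the error. For large $q$ we can separate it.

\begin{corollary}\label{cor}
Let $q>2^{18}$ and $K\geq1$. There is a $\delta=\delta(q,K)>0$ such that, under the hypotheses of Theorem \ref{upper},
\[
E_K(\Phi,g)\ll_{q,K}X^{-1+\frac1{4K+1}-\delta}.
\]
\end{corollary}

For such $q$, all $K+1$ terms $M_K,\dots,M_{2K}$ are therefore visible in the whole range of $N$. In \cite{BF} this required $N\leq\frac{4g}{4K+1}-3\log_qg$. For instance, the term of size $q^{-8g/5}/g$ is now seen for support in $(-1,1)$ rather than $(-\frac25,\frac25)$. The remaining terms $M_k$, $k>2K$, are smaller than the lower bound of Theorem \ref{omega}.

\begin{remark}\label{gap}
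We expect that $E_K\ll X^{-1+\frac1{4K+2}+\varepsilon}$ for each fixed odd $q$ and all $\varepsilon>0$. We do not prove this: for fixed $q$, the exponent in \eqref{up2} is too large by $6/(K^2q^{1/12}\log q)$. At the end of Section \ref{density} we show that any power saving in \eqref{up1}, for a given $q$, would extend the Katz--Sarnak law for that $q$ beyond the support $(-2,2)$. As far as we know, this is open for $q=3$, for example.
\end{remark}

\section{Preliminaries}\label{prelim}

Implied constants are absolute unless we say otherwise. We write $d(f)$ for the degree of $f$, $\mathcal{M}_n$ for the monic polynomials of degree $n$, and $\Lambda$ for the von Mangoldt function. The Prime Polynomial Theorem states that $\sum_{\nu\mid n}\nu\,\pi_q(\nu)=q^n$. In particular, $n\pi_q(n)=q^n+O(q^{n/2})$.

\subsection{Quadratic Dirichlet $L$-functions over function fields}

The facts in this subsection can be found in \cite{Ros} and \cite{Rud}. For $D\in\HH_l$ with $l\geq1$, let $\chi_D(f)=\big(\frac Df\big)$, and let $\mathcal{L}(u,\chi_D)=\sum_f\chi_D(f)u^{d(f)}$, summed over monic $f$. The smooth projective curve $C_D$ with affine equation $y^2=D(x)$ has genus $\gamma_l=\lfloor\frac{l-1}2\rfloor$. We have
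\[
\mathcal{L}(u,\chi_D)=(1-u)^{\mathbf{1}_{2\mid l}}\,\mathcal{L}^*(u,\chi_D),\qquad
\mathcal{L}^*(u,\chi_D)=\det\big(I-uq^{\frac12}\Theta_D\big).
\]
Here $q^{1/2}\Theta_D$ has the same eigenvalues as Frobenius on $H^1(C_D)$. By Weil's theorem we may take $\Theta_D\in\mathrm{USp}(2\gamma_l)$, and we write its eigenvalues as $e(\theta_{j,D})$. The functional equation is
\begin{equation}\label{fe}
\mathcal{L}^*(u,\chi_D)=(qu^2)^{\gamma_l}\mathcal{L}^*\Big(\frac1{qu},\chi_D\Big).
\end{equation}
Logarithmic differentiation of the Euler product gives
\begin{equation}\label{explicit}
\sum_{f\in\mathcal{M}_n}\Lambda(f)\chi_D(f)=-\mathbf{1}_{2\mid l}-q^{\frac n2}\tr\Theta_D^n .
\end{equation}
We put
\[
S_n(l)=\sum_{D\in\HH_l}\tr\Theta_D^n .
\]
Then $S_n(1)=S_n(2)=0$ and $|S_n(l)|\leq lq^l$.

Let $a\in\mathbb{F}_q$ be a non-square. The map $D(x)\mapsto a^{-2g-1}D(ax)$ permutes $\HH_{2g+1}$ and replaces $C_D$ by its quadratic twist, and so $\Theta_D$ by $-\Theta_D$. Therefore $\langle\tr\Theta_D^n\rangle=0$ for odd $n$, and
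\begin{equation}\label{fourier}
\big\langle\Sigma_1(\Phi,g,D)\big\rangle=\hP(0)+\frac1g\sum_{\substack{2\leq n\leq N\\ n\text{ even}}}\hP\Big(\frac n{2g}\Big)\big\langle\tr\Theta_D^n\big\rangle .
\end{equation}

\subsection{Preliminary lemmas}

For even $n\geq2$ and $m\geq0$, let
\[
A_n(m)=n\sum_{P\in\mathcal{P}_n}\sum_{D\in\HH_m}\chi_D(P),
\]
where $\HH_0=\{1\}$. Thus $A_n(0)=n\pi_q(n)$. The first lemma is a version, for square-free polynomials, of the duality used in \cite{Rud}.

\begin{lemma}\label{duality}
Let $n\geq2$ be even. The function $A_n(m)$ has period $2n$ in $m$, and it vanishes for $n+2\leq m<2n$. If $0\leq m\leq n+1$ and $j=n+1-m$, then
\begin{equation}\label{dual}
A_n(m)=q^{\frac n2-j}\Big(A_n(j)-(q-1)\sum_{0\leq l<j}A_n(l)\Big).
\end{equation}
Moreover, $A_n(m)\ll q^{3n/2}$ for all $m$.
\end{lemma}

\begin{proof}
Since $n$ is even, quadratic reciprocity gives $\chi_D(P)=\chi_P(D)$. Comparing Euler products, the sum of $\chi_P(D)u^{d(D)}$ over monic, square-free $D$ equals $\mathcal{L}(u,\chi_P)(1-qu^2)/(1-u^{2n})$. Hence
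\[
\sum_{m\geq0}A_n(m)u^m=\frac{(1-u)B(u)}{1-u^{2n}},\qquad
B(u)=n(1-qu^2)\sum_{P\in\mathcal{P}_n}\mathcal{L}^*(u,\chi_P).
\]
The polynomial $B$ has degree $n$, and $n+1<2n$. This proves the first two assertions.

Write $B(u)=\sum b_iu^i$. Then $b_i=\sum_{0\leq l\leq i}A_n(l)$ for $-1\leq i\leq n+1$. By \eqref{fe} we have $B(u)=-(qu^2)^{n/2}B(1/qu)$, that is, $b_i=-q^{i-n/2}b_{n-i}$. Therefore
\[
A_n(m)=b_m-b_{m-1}=q^{\frac n2-j}(b_j-qb_{j-1}),
\]
which is \eqref{dual}.

Finally, \eqref{explicit} and the Prime Polynomial Theorem give $A_n(l)\ll lq^{l+n/2}$ for $l\geq1$. Inserting this and $A_n(0)\leq q^n$ into \eqref{dual}, we get $A_n(m)\ll q^{3n/2}+nq^n\ll q^{3n/2}$.
\end{proof}

\begin{lemma}\label{powers}
For even $n\geq2$ and $l\geq1$ we have
\[
-q^{-\frac n2}A_n(l)=S_n(l)+\kappa q^l(1-c_n)+\mathbf{1}_{2\mid l}\,\kappa q^{l-\frac n2}+O(1).
\]
\end{lemma}

\begin{proof}
Sum \eqref{explicit} over $D\in\HH_l$, and write $f=P^r$ with $d(P)=\nu=n/r$. The terms with $r=1$ give $A_n(l)$.

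If $r\geq3$ is odd, then $\nu$ is even and the contribution is $A_\nu(l)\ll q^{3\nu/2}$, by Lemma \ref{duality}. Summed over $\nu\leq n/3$, this is $O(q^{n/2})$.

If $r$ is even, then $\nu\mid\frac n2$, and $\sum_D\chi_D(P^r)$ counts the $D\in\HH_l$ coprime to $P$. Their number is
\[
\sum_{0\leq i\leq l/\nu}(-1)^i|\HH_{l-i\nu}|=\kappa q^l\Big(1-\frac1{q^\nu+1}\Big)+O(1).
\]
We multiply by $\nu\,\pi_q(\nu)$ and sum over $\nu\mid\frac n2$. The result is $q^{n/2}\big(\kappa q^l(1-c_n)+O(1)\big)$, and the lemma follows.
\end{proof}

\section{Bounding traces of high powers}\label{high}

Here we prove the following estimate. It is needed only for \eqref{up2} and Corollary \ref{cor}.

\begin{proposition}\label{traces}
Let $l\geq1$ and $n\geq2l$. Then
\begin{equation}\label{tr1}
|S_n(l)|\leq64\,n\,q^{\,l-\frac{2\gamma_l+1}{6}}\exp\big(8nq^{-\frac1{12}}\big)
\end{equation}
and
\begin{equation}\label{tr2}
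|S_n(l)|\leq l\,q^{\frac{3l}4+\frac12}\Big(\frac{200}{9}\Big)^{\frac n2}.
\end{equation}
\end{proposition}

We may assume that $l\geq3$, and we write $\gamma=\gamma_l\geq1$.

\subsection{A Koszul complex}

Let $T$, $V$, $V'$ be finite-dimensional complex vector spaces with $\dim V=\dim V'=\gamma$. Let $\nabla_t:V\to V'$ be linear maps depending linearly on $t\in T$, and assume that
\begin{equation}\label{onto}
\text{for each nonzero }\omega\in V,\text{ the map }T\to V',\ t\mapsto\nabla_t\omega,\text{ is onto.}
\end{equation}
Extend $\nabla_t$ by zero on $V'$, and then by the Leibniz rule to
\[
W=\Sym^a(V\oplus V')\otimes\wedge^b(V\oplus V').
\]
These operators commute. Let $W^p$ be the part of $W$ with exactly $p$ factors from $V$. For each integer $r$ we obtain a complex, indexed by $s$,
\begin{equation}\label{koszul}
\cdots\longrightarrow\wedge^sT^*\otimes W^{r-s}\longrightarrow\wedge^{s+1}T^*\otimes W^{r-s-1}\longrightarrow\cdots.
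\end{equation}
Its differential is $\sum_\nu(t_\nu^*\wedge)\otimes\nabla_{t_\nu}$, where $(t_\nu)$ is a basis of $T$. The next proof is a regularity argument of the kind used by Green \cite{Green}.

\begin{lemma}\label{exact}
The complex \eqref{koszul} is exact at $s=i$ whenever $i<\gamma$ and $i+b<r$.
\end{lemma}

\begin{proof}
Filter the complex by the number $\beta$ of factors from $V$ in $\wedge^b(V\oplus V')$. The differential does not increase $\beta$. Each graded piece is a direct sum of copies of the complex with $b=0$ and with $r-\beta$ in place of $r$. Since $r-\beta>i$, it suffices to treat $b=0$.

Put $c=a-r$ and $G^s=\wedge^sT^*\otimes\Sym^{c+s}V'$. The terms of the complex are then $\Sym^{r-s}V\otimes G^s$. We may assume that $c+i\geq0$, since otherwise the $i$th term is zero. In particular, $-c<\gamma$.

For $\omega\in V$, let $d_\omega:G^s\to G^{s+1}$ be multiplication by $\sum_\nu t_\nu^*\otimes\nabla_{t_\nu}\omega$. Suppose that $\omega\neq0$. By \eqref{onto} we can choose the basis so that the $\nabla_{t_\nu}\omega$ with $\nu\leq\gamma$ form a basis of $V'$ and the others vanish. Then $\wedge^\bullet T^*\otimes\Sym V'$ is the Koszul complex of the $\gamma$ variables of the polynomial ring $\Sym V'$, tensored with an exterior algebra with zero differential. Its cohomology lies in polynomial degree $0$ and exterior degree at least $\gamma$. In $G^\bullet$, polynomial degree $0$ occurs only at $s=-c<\gamma$. So $(G^\bullet,d_\omega)$ is exact everywhere.

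The transposes of the $d_\omega$ depend linearly on $\omega$. They therefore define an exact complex of vector bundles
\[
\cdots\to\mathcal{F}_{s+1}\to\mathcal{F}_s\to\cdots,\qquad \mathcal{F}_s=\mathcal{O}(r-s)\otimes(G^s)^*,
\]
on the projective space of lines in $V$.

The differential of \eqref{koszul} sends $\frac{\omega^k}{k!}\otimes z$ to $\frac{\omega^{k-1}}{(k-1)!}\otimes d_\omega z$. Pair a form $F$ of degree $k$ on $V$ with $\Sym^kV$ by $\langle F,\omega^k/k!\rangle=F(\omega)$. This identifies the dual of \eqref{koszul}, in degrees $s\leq r$, with the complex $H^0(\mathcal{F}_\bullet)$. As $i+1\leq r$, it remains to show that $H^0(\mathcal{F}_\bullet)$ is exact at $i$.

Let $\mathcal{Z}_s$ be the kernel of $\mathcal{F}_s\to\mathcal{F}_{s-1}$, and consider the sequences
\[
0\to\mathcal{Z}_{s+1}\to\mathcal{F}_{s+1}\to\mathcal{Z}_s\to0 .
\]
The homology at $i$ injects into $H^1(\mathcal{Z}_{i+1})$. For $k\geq1$ the twist in $\mathcal{F}_{i+1+k}$ is $r-i-1-k\geq-k$, so $H^k(\mathcal{F}_{i+1+k})=0$. Hence $H^k(\mathcal{Z}_{i+k})$ injects into $H^{k+1}(\mathcal{Z}_{i+k+1})$ for all $k\geq1$. These groups vanish for $k\geq\gamma$, which proves the lemma.
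\end{proof}

\subsection{Vanishing of cohomology}

Let $\mathscr{U}$ be the scheme over $\mathbb{Z}[\frac12]$ of monic polynomials of degree $l$ with invertible discriminant. Let $\pi:\mathscr{C}\to\mathscr{U}$ be the smooth projective family with fibres $C_D$. The complex variety $U=\mathscr{U}_{\mathbb{C}}$ is smooth and affine, and it carries the local system $\mathbb{V}=R^1\pi_*\mathbb{Q}$.

We use the following results of Deligne \cite[\S3.2]{HodgeII}. If $Y$ is a smooth complex variety, then $H^k(Y,\mathbb{Q})$ has a functorial mixed Hodge structure with weights at least $k$. Its Hodge filtration $F^p$ is defined by logarithmic forms of degree at least $p$ on a compactification. Consequently $F^p$ lies in the image of $\mathbb{H}^k(Y,\Omega_Y^{\geq p})$.

The way we pass from these facts to the complex \eqref{koszul} is due to Nori \cite{Nori}; see also \cite[Chapter 8]{Voi}.

\begin{lemma}\label{vanish}
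We have $H^i(U,\Sym^a\mathbb{V}\otimes\wedge^b\mathbb{V})=0$ for $0\leq i<\min\{\gamma,a-b\}$.
\end{lemma}

\begin{proof}
We first verify \eqref{onto}. At a point $D=\prod_\nu(x-\alpha_\nu)$ of $U$, let $T$ be the tangent space, with basis $\partial/\partial\alpha_\nu$. Let
\[
V=H^0(C_D,\Omega^1)=\{v(x)\,dx/y:\ d(v)<\gamma\},\qquad V'=H^1(C_D,\mathcal{O})=V^*,
\]
and let $\nabla_t:V\to V'$ be induced by the Gauss--Manin connection.

The derivative of $v\,dx/y$ with respect to $\alpha_\nu$ is $v\,dx/(2(x-\alpha_\nu)y)$. This is a differential of the second kind, regular away from $(\alpha_\nu,0)$. Up to a nonzero constant, its cup product with $v_1\,dx/y\in V$ is
\[
\operatorname*{Res}_{(\alpha_\nu,0)}\Big(\int\frac{v_1\,dx}{y}\Big)\frac{v\,dx}{2(x-\alpha_\nu)y}=\frac{2v(\alpha_\nu)v_1(\alpha_\nu)}{D'(\alpha_\nu)} .
\]
If $v$ and $v_1$ are nonzero, then $d(vv_1)<l$, so this is nonzero for some $\nu$. This proves \eqref{onto}.

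Now put $w=a+b$, and let $f:Y\to U$ be the $w$-fold fibre power of the family of curves. The group $\{\pm1\}^w\rtimes(\mathfrak{S}_a\times\mathfrak{S}_b)$ acts on $Y$ by hyperelliptic involutions and permutations. Let $\xi$ be the character which is $-1$ on each of the $w$ involutions, the sign on $\mathfrak{S}_a$, and trivial on $\mathfrak{S}_b$.

The hyperelliptic involution acts by $-1$ on $H^1$ and trivially on $H^0$ and $H^2$. By the K\"unneth formula, the $\xi$-part of $R^tf_*\mathbb{Q}$ is therefore $\Sym^a\mathbb{V}\otimes\wedge^b\mathbb{V}$ for $t=w$, and zero otherwise. The Leray spectral sequence gives
\[
H^i(U,\Sym^a\mathbb{V}\otimes\wedge^b\mathbb{V})=H^{w+i}(Y,\mathbb{Q})^\xi .
\]

The right side is a mixed Hodge structure with weights at least $w+i$. If it is nonzero, then Hodge symmetry shows that $F^p\neq0$ for $p=\lceil\frac{w+i}2\rceil$. So it is enough to prove that $H^{w+i-r}(Y,\Omega_Y^r)^\xi=0$ for all $r\geq\frac{w+i}2$. Since $U$ is affine, this will follow from
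\begin{equation}\label{direct}
\big(R^{w+i-r}f_*\Omega_Y^r\big)^\xi=0\qquad\text{for }r\geq\frac{w+i}2 .
\end{equation}

The sheaf $\Omega^r_Y$ has a filtration with graded pieces $f^*\Omega_U^s\otimes\Omega_{Y/U}^{r-s}$. The associated spectral sequence converges to $R^tf_*\Omega^r_Y$, and its first page has terms $\Omega_U^s\otimes R^tf_*\Omega_{Y/U}^{r-s}$. Its first differential is the graded Gauss--Manin connection \cite[\S1.4]{Katz}.

The $\xi$-part of the first page is supported on $t+r-s=w$. It is thus a single complex of vector bundles, whose fibre at $D$ is \eqref{koszul}. The sheaf in \eqref{direct} is its cohomology at $s=i$.

Since $a-b>i$, we have $r\geq\frac{w+i}2>i+b$. By Lemma \ref{exact}, the complex is exact at $s=i$ in every fibre. The two adjacent differentials then have locally constant rank, so the complex of sheaves is exact at $s=i$. This proves \eqref{direct}.
\end{proof}

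\subsection{Proof of Proposition \ref{traces}}

Let $\mathbb{W}$ be the lisse sheaf $\Sym^a\otimes\wedge^b$ formed from $R^1\pi_*\mathbb{Q}_2$ on $\mathscr{U}$. It is pure of weight $a+b$ and geometrically self-dual. We need three standard facts, which are used in the same way in \cite{BDPW}.

First, the groups $H_c^k$ of $\mathbb{W}$ have the same dimension over $\overline{\mathbb{F}}_q$ as over $\mathbb{C}$. Indeed, ordering the roots gives an $\mathfrak{S}_l$-cover of $\mathscr{U}$ isomorphic to $\mathbb{A}^1\times\mathbb{G}_m\times\mathcal{M}_{0,l+1}$. This cover is the complement of a relative normal crossings divisor in a smooth proper $\mathbb{Z}[\frac12]$-scheme. Lisse sheaves on it are tame along the divisor, so their higher direct images with compact support are lisse \cite[Th.\ finitude, Appendice]{SGA}. We then take $\mathfrak{S}_l$-invariants.

Second, the Frobenius eigenvalues on $H_c^k$ have absolute value at most $q^{(k+a+b)/2}$ \cite[\S3.3]{WeilII}.

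Third, $U$ has the Fox--Neuwirth decomposition into $2^{l-1}$ open cells \cite{FN}. Hence $\sum_k\dim H_c^k\leq2^{l-1}\operatorname{rank}\mathbb{W}$.

Suppose that $a-b\geq\gamma$. Lemma \ref{vanish} and Poincar\'e duality give $H^k_c=0$ for $k>2l-\gamma$. The Grothendieck--Lefschetz trace formula then yields
\begin{equation}\label{GL}
\Big|\sum_{D\in\HH_l}\tr\Sym^a\Theta_D\,\tr\wedge^b\Theta_D\Big|\leq2^{l-1}\binom{a+2\gamma-1}{2\gamma-1}\binom{2\gamma}{b}q^{\,l-\frac\gamma2}.
\end{equation}

Expanding $-u\frac{d}{du}\log\det(I-u\Theta_D)$ and using $\tr\wedge^b\Theta_D=\tr\wedge^{2\gamma-b}\Theta_D$, we find that
\[
\tr\Theta_D^n=\sum_{b=1}^{2\gamma}(-1)^{b-1}b\,\tr\Sym^{n-b}\Theta_D\,\tr\wedge^{2\gamma-b}\Theta_D .
\]
As $(n-b)-(2\gamma-b)=n-2\gamma\geq\gamma$, the bound \eqref{GL} applies to every term. So
\[
|S_n(l)|\leq2^{l-1}R\,q^{\,l-\frac\gamma2},\qquad
R=\sum_{b=1}^{2\gamma}b\binom{2\gamma}b\binom{n-b+2\gamma-1}{2\gamma-1}.
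\]

We have $R\leq\gamma4^\gamma(2n)^{2\gamma-1}/(2\gamma-1)!$ and $2^{l-1}\leq2\cdot4^\gamma$. Therefore
\[
|S_n(l)|\leq64n\,\frac{(8n)^{2\gamma-2}}{(2\gamma-2)!}\,q^{\,l-\frac\gamma2}
=64n\,q^{\,l-\frac{2\gamma+1}6}\,\frac{(8nq^{-1/12})^{2\gamma-2}}{(2\gamma-2)!},
\]
and \eqref{tr1} follows.

Also, $R$ is at most $2\gamma$ times the coefficient of $u^n$ in $\big(\frac{1+u}{1-u}\big)^{2\gamma}$. Evaluating at $u=\frac35$ gives $R\leq l4^l(\frac53)^n$. Since $8^l\leq8^{n/2}$ and $\gamma\geq\frac l2-1$, we obtain \eqref{tr2}. \qed

\section{Computing the $1$-level density}\label{density}

In this section we prove Theorem \ref{upper}.

\subsection{Evaluating $\langle\tr\Theta_D^n\rangle$}

Let $n\geq2$ be even, and write
\begin{equation}\label{km}
2g+1=2kn+m,\qquad 1\leq m\leq2n-1 .
\end{equation}
Then $m$ is odd. Put
\[
\eta=\begin{cases}1&\text{if }m\leq n-1,\\ -\frac1{q-1}&\text{if }m=n+1,\\ 0&\text{if }m\geq n+3,\end{cases}
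\]
and define $\rho_g(n)$ by
\[
\big\langle\tr\Theta_D^n\big\rangle=-1+c_n+\eta\,q^{-2kn}+\frac{\rho_g(n)}{\kappa X}.
\]

For a given $k$, the condition $1\leq m\leq n-1$ means $\frac{g+1}{2k+1}\leq\frac n2\leq\frac g{2k}$, and $m=n+1$ means $\frac n2=\frac g{2k+1}$. So the terms $\eta q^{-2kn}$ with this value of $k$ contribute exactly $M_k$ to \eqref{fourier}. It follows that
\begin{equation}\label{EK}
E_K(\Phi,g)=\frac1{g\kappa X}\sum_{\substack{2\leq n\leq N\\ n\text{ even}}}\hP\Big(\frac n{2g}\Big)\rho_g(n)+\sum_{k\notin[K,2K]}M_k(\Phi,g).
\end{equation}

The next proposition gives two formulas for $\rho_g(n)$ in terms of zeros, one using conductors of degree $m$ and the other conductors of degree at most $n+1-m$. For $j\geq2$ let
\[
S_n^*(j)=S_n(j)-(q-1)\sum_{1\leq l<j}S_n(l).
\]

\begin{proposition}\label{rho}
If $m\geq n+3$, then $\rho_g(n)\ll1$. If $m=n+1$, then $\rho_g(n)=q^n-n\pi_q(n)+O(1)$. If $m\leq n-1$ and $j=n+1-m$, then we have both
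\begin{equation}\label{rho1}
\rho_g(n)=S_n(m)-\kappa q^mc_n+O(1)
\end{equation}
and
\begin{equation}\label{rho2}
\rho_g(n)=q^{\frac n2-j}\big(S_n^*(j)+O(qj)\big)+O(1).
\end{equation}
\end{proposition}

\begin{proof}
Lemma \ref{powers} with $l=2g+1$ and the periodicity in Lemma \ref{duality} give
\[
\rho_g(n)=-q^{-\frac n2}A_n(m)-\eta\kappa q^m+O(1).
\]
If $m\geq n+3$, then $A_n(m)=0$. If $m=n+1$, then $A_n(m)=q^{n/2}n\pi_q(n)$ by \eqref{dual}, and $-\eta\kappa q^m=q^n$. This settles the first two cases.

Let $m\leq n-1$. Lemma \ref{powers} with $l=m$ gives \eqref{rho1}. For \eqref{rho2} we insert \eqref{dual}. The term $l=0$ contributes to $-q^{-n/2}A_n(m)$ the amount
\[
(q-1)q^{-j}n\pi_q(n)=\kappa q^m+O\big(q^{\frac n2-j+1}\big),
\]
whose main term cancels $-\eta\kappa q^m$. To the terms with $1\leq l\leq j$ we apply Lemma \ref{powers}. Since $q^j-(q-1)\sum_{1\leq l<j}q^l=q$, they contribute
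\[
q^{\frac n2-j}\Big(S_n^*(j)+\kappa q(1-c_n)+O\big(q^{j-\frac n2}+qj\big)\Big).
\]
This proves \eqref{rho2}.
\end{proof}

\subsection{Bounding $\rho_g(n)$}

Suppose that $m\leq n+1$, and put
\[
\mu=\min\{m,n-m\},\qquad Z=\exp\big(8nq^{-\frac1{12}}\big).
\]
Note that $\frac{m+\mu}2=\min\{m,\frac n2\}$. We claim that
\begin{equation}\label{rhobound}
\rho_g(n)\ll n\,q^{\frac{m+\mu}2}\min\big\{1,\,q^{-\frac\mu6}Z\big\}.
\end{equation}
When $m=n+1$ we have $\mu=-1$ and $\rho_g(n)\ll q^{n/2}$, so the claim holds. Two ranges remain.

\subsubsection{The range $m\leq\frac n2$}
Here $\mu=m$ and $q^mc_n\leq n$. So \eqref{rho1} gives $\rho_g(n)=S_n(m)+O(n)$. Trivially $S_n(m)\ll nq^m$. Since $m$ is odd, \eqref{tr1} gives $S_n(m)\ll nq^{5m/6}Z$. This proves \eqref{rhobound}.

\subsubsection{The range $\frac n2<m\leq n-1$}
Here $j=n+1-m$ is even, $2\leq j\leq\frac n2$, and $\mu=j-1$. Trivially $|S_n^*(j)|+qj\ll nq^j$.

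By \eqref{tr1}, for $l\leq j$ we have $S_n(l)\ll nq^{5l/6}Z$ if $l$ is odd, and $S_n(l)\ll nq^{(5l+1)/6}Z$ if $l$ is even. Summing these bounds gives
\[
|S_n^*(j)|+qj\ll nq^{\frac{5j+1}6}Z=nq^{\,j-\frac\mu6}Z .
\]
Now \eqref{rhobound} follows from \eqref{rho2}.

\subsection{Combining the ranges}\label{combine}

Let $K$ and $N$ be as in Theorem \ref{upper}. Then $K\leq g$ and $N\ll g/K$. If $n\leq N$ and $m\leq n+1$, then $(2k+1)n\geq2g>(2K-1)n$. Hence $k\geq K$, and
\begin{equation}\label{constraint}
2Kn+m\leq2g+1,\qquad n\leq g/K .
\end{equation}
In particular, $M_k=0$ for $k<K$.

Suppose that $k>2K$. Then $(4K+3)\min\{m,n\}\leq2g+1$ by \eqref{km}, and so
\[
|\eta|q^{-2kn}=X^{-1}|\eta|q^m\ll X^{-1}q^{\min\{m,n\}}\leq X^{-1+\frac1{4K+3}} .
\]
Each $n$ belongs to only one $k$. The last sum in \eqref{EK} is therefore $O(K^{-1}X^{-1+\frac1{4K+3}})$. It vanishes unless $g\geq4K+2$, and in that case $X^{\frac1{4K+3}}\leq q^{\frac g{2K+1}}\leq q^{N/2}$. So it is acceptable in both \eqref{up1} and \eqref{up2}. The terms of \eqref{EK} with $m\geq n+3$ contribute $O(1/KX)$, which is also acceptable.

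It remains to treat the terms with $m\leq n+1$. By \eqref{rhobound} and \eqref{constraint}, they contribute
\[
\ll\frac{N}{gX}\sum_{n\leq N}q^{\min\{\frac n2,\,2g+1-2Kn\}} .
\]
The two exponents are equal when $\frac n2=\frac{2g+1}{4K+1}$, and the summands decay geometrically on each side of this point. The sum is thus $O(\min\{q^{N/2},X^{\frac1{4K+1}}\})$, and we obtain \eqref{up1}.

For \eqref{up2}, we apply to \eqref{rhobound} the inequality $\min\{1,z\}\leq z^t$ with $t=\frac3{2K+1}\leq1$. Since $\mu\leq n-m$, the resulting exponent of $q$ is
\[
\frac{m+\mu}2-\frac{t\mu}6=\frac m2+\frac{K\mu}{2K+1}\leq\frac{2Kn+m}{4K+2}\leq\frac{2g+1}{4K+2}.
\]
Also $Z^t\leq\exp(12gq^{-1/12}/K^2)$, because $n\leq g/K$. Hence
\[
\rho_g(n)\ll nX^{\frac1{4K+2}}\exp\Big(\frac{12g}{K^2q^{1/12}}\Big).
\]
Summing over $n\leq g/K$ in \eqref{EK} gives \eqref{up2}, and Theorem \ref{upper} is proved. \qed

\medskip

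We can now justify Remark \ref{gap}. Fix $q$ and $K$, and suppose that $E_K\ll X^{-1+\frac1{4K+1}-\delta}$ for some $\delta>0$, under the hypotheses of Theorem \ref{upper}. Take $m$ odd and $n$ even with $|n-2m|\leq\delta'm$, where $\delta'>0$ is small. Define $g$ by $2g+1=2Kn+m$, and let $\phi$ have only the frequencies $\pm n$. Then \eqref{EK} and \eqref{rho1} give
\[
S_n(m)\ll m\,q^{(2Kn+m)(\frac1{4K+1}-\delta)}+m\,q^{\delta'm/2}\ll q^{(1-\delta')m},
\]
provided that $\delta'$ is small enough. Together with \cite{Rud}, which covers smaller $n$, this gives the Katz--Sarnak law for support in $(-2-\delta',2+\delta')$.

\section{Proof of Theorem \ref{omega}}\label{lower}

In this section implied constants may depend on $q$, $K$ and $\varepsilon$. As in Littlewood's oscillation theorem for primes, we use Dirichlet's approximation theorem to align many zeros.

Let $j$ be a large even integer. The matrices $\Theta_D$ with $D\in\HH_l$, $3\leq l\leq j$, have at most $jq^j$ eigenangles $\theta$ in all. Apply Dirichlet's theorem to the numbers $2j^2\theta$. We obtain an even integer $n$ with
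\[
2j^2\leq n\leq2j^{2+jq^j}
\]
such that every $n\theta$ is within $1/j$ of an integer.

The trace $\tr\Theta_D^n$ is the sum of $\cos(2\pi n\theta)$ over the eigenangles of $\Theta_D$. Hence $S_n(l)=\kappa q^l(2\gamma_l+O(1/j))$ for $1\leq l\leq j$. Now $\gamma_l\leq\gamma_j$ for $l<j$, and $\gamma_{j-2}=\gamma_j-1$. Therefore
\[
\gamma_jq^j-(q-1)\sum_{1\leq l<j}\gamma_lq^l\geq\gamma_jq+(q-1)q^{j-2},
\]
and so $S_n^*(j)\gg q^j$ once $j$ is large.

Define $g$ by $2g=(2K+1)n-j$. In \eqref{km} we then have $k=K$ and $m=n+1-j$. By \eqref{rho2},
\[
\rho_g(n)\gg q^{\frac n2}=q^{\frac{2g+j}{4K+2}}\gg X^{\frac1{4K+2}}q^{\frac j{4K+2}} .
\]
The upper bound for $n$ gives $\log g\ll j^2q^j$, and hence $q^j\gg(\log g)^{1-\varepsilon}$. The lower bound for $n$ shows that $g\to\infty$ and $\frac n{2g}\to\frac1{2K+1}<\sigma$ as $j\to\infty$.

Choose $\phi$ with $\hP(\pm\frac n{2g})=1$ and all other coefficients zero. Then $M_k=0$ for $k\neq K$, and \eqref{EK} gives $E_K=\rho_g(n)/(g\kappa X)$. This proves (1).

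For (2), fix $\delta>0$ and consider the continuous linear functionals
\[
L_g(\hP)=X^{1-\frac1{4K+2}+\delta}E_K(\Phi,g)
\]
on $\mathcal{D}_\sigma$. Suppose that $\sup_g|L_g(\hP)|<\infty$ on a non-meagre set. By the Banach--Steinhaus theorem, there are $C$ and $r$ such that $|L_g(\hP)|\leq C\|\hP\|_{C^r}$ for all $g$ and $\hP$.

Take $g$ and $n$ as above. Let $\hP$ consist of two smooth bumps of height $1$ and radius $\frac1{4g}$, centred at $\pm\frac n{2g}$. Then $\|\hP\|_{C^r}\ll_r g^r$, whereas $L_g(\hP)\gg X^\delta/g$. This is a contradiction.

So $L_g(\hP)$ is unbounded for all $\hP$ outside a meagre set. Taking the union of these sets over $\delta=1,\frac12,\frac13,\dots$ proves (2). \qed

\section{Proof of Corollary \ref{cor}}\label{corproof}

Implied constants may now depend on $q$ and $K$. Write $\frac{200}9=q^\beta$. Since $(\frac{200}9)^4<2^{18}<q$, we have $\beta<\frac14$. By Section \ref{combine}, it suffices to prove that $\rho_g(n)\ll X^{\frac1{4K+1}-\delta}$ when $m\leq n+1$ and \eqref{constraint} holds.

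We repeat the proof of \eqref{rhobound} with \eqref{tr2} in place of \eqref{tr1}, and get
\[
\rho_g(n)\ll n\,q^{\min\{m,\frac n2\}}\min\big\{1,\,q^{\frac{\beta n}2-\frac\mu4}\big\}.
\]
Let $\Delta=|m-\frac n2|$, so that $\mu=\frac n2-\Delta$. Considering separately the cases $m\geq\frac n2$ and $m<\frac n2$, we find that
\[
\min\Big\{m,\frac n2\Big\}\leq\frac{2Kn+m-\Delta}{4K+1}\leq\frac{2g+1-\Delta}{4K+1}.
\]
Now use $\min\{1,z\}\leq z^{4/(4K+1)}$. The terms involving $\Delta$ cancel, and
\[
\rho_g(n)\ll nX^{\frac1{4K+1}}q^{-\frac{(1-4\beta)n}{8K+2}} .
\]
This saves a power of $X$ when $n\geq\frac g{4K+1}$. For smaller $n$ the bound $\rho_g(n)\ll nq^{n/2}$ is already sufficient. \qed

\end{document}
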